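\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Totally odd strong immersions in graphs with\protect\\ independence number two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We show that a graph with independence number at most two and chromatic number $\chi$ has a totally odd strong immersion of a complete graph of order at least $\chi-\sqrt{\chi\ln\chi}-1$, in which every path has length one or three. Thus, at the cost of a lower-order term, the strong immersion in the theorem of Deng and Wu can be made totally odd. This proves the conjecture of Jim\'enez, Quiroz and Thraves Caro asymptotically for these graphs, improves the known order $4\chi/5$, and solves a problem of Bustamante.
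\end{abstract}

\section{Introduction}
Graphs are finite and have no loops or parallel edges. An \emph{immersion} of $K_t$ in a graph $G$ is a set of $t$ \emph{branch vertices} together with edge-disjoint paths, one joining each pair of them. It is \emph{strong} if no branch vertex is an internal vertex of one of the paths, and \emph{totally odd} if all the paths have odd length. We call $B\subseteq V(G)$ \emph{routable} if it is the branch set of a strong immersion of $K_{|B|}$ whose paths all have length one or three. Let $\iota(G)$ be the largest size of a routable set. In particular, $G$ has a totally odd strong immersion of $K_{\iota(G)}$.

Lescure and Meyniel~\cite{LM} conjectured that $K_{\chi(G)}$ is strongly immersed in every graph $G$. Deng and Wu~\cite{DW} recently proved this for $\alpha(G)\leq2$, after Dahlke~\cite{D} had obtained an immersion that need not be strong. Churchley~\cite{C} proposed a parity version of the problem, and its strong form reads as follows.
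\begin{conjecture}[Jim\'enez, Quiroz and Thraves Caro~{\cite{JQT}}]\label{conj:odd}
Every graph $G$ has a totally odd strong immersion of $K_{\chi(G)}$.
\end{conjecture}
The construction of Deng and Wu uses paths of length two, so it does not apply to Conjecture~\ref{conj:odd}. Our main result shows that even paths can be avoided if a vanishing proportion of the branch vertices is given up.
\begin{theorem}\label{thm:main}
If $\alpha(G)\leq2$ and $\chi=\chi(G)\geq1$, then
\[
\iota(G)\geq\chi-\sqrt{\chi\ln\chi}-1.
\]
\end{theorem}
We deduce it from a bound in terms of the number of vertices.
\begin{theorem}\label{thm:order}
If $\alpha(G)\leq2$ and $|V(G)|\geq2m\geq2$, then $\iota(G)\geq m-\sqrt{m\ln m}$.
\end{theorem}
The disjoint union of two copies of $K_m$ shows that the leading term is best possible in both theorems.

Let $G$ have $n$ vertices and $\alpha(G)\leq2$. Vergara~\cite{V} found a strong clique immersion of order $\lceil n/3\rceil$ in $G$, and Gauthier, Le and Wollan~\cite{GLW} found a totally odd strong one of order $2\lfloor n/5\rfloor$. Echeverr\'ia and McDonald~\cite{EM} showed that $\chi(G)\leq\lceil3(t-1)/2\rceil$ if $G$ has no totally odd strong immersion of $K_t$. The best previous bounds are due to Bustamante~\cite{Bu}, who proved
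\[
\iota(G)\geq(2n+2)/5\qquad\text{and}\qquad\iota(G)\geq4\chi(G)/5
\]
whenever $G$ has an edge. He asked whether the constant $2/5$ can be replaced, for large $n$, by some $c\in(2/5,1/2]$; see~\cite[Problem 1]{Bu}. By Theorem~\ref{thm:order}, every $c<1/2$ works. The situation for odd minors is different: K\"uhn, Sauermann, Steiner and Wigderson~\cite{KSSW} constructed graphs with independence number two, no odd $K_t$ minor, and chromatic number at least $(3/2-o(1))t$.

We have not been able to remove the error terms in general. Hence Conjecture~\ref{conj:odd} remains open for $\alpha(G)=2$, and Theorem~\ref{thm:main} does not formally imply the theorem of~\cite{DW}. Botler et al.~\cite{B} reached the exact order $\lceil n/2\rceil$ under upper bounds on $\Delta(G)$, and their immersions are totally odd and strong (see~\cite{EM}). We also prove the following exact result, which needs no degree condition.
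\begin{theorem}\label{thm:exact}
Let $G$ have $n$ vertices and $\alpha(G)\leq2$. If the vertices outside some maximum clique of $G$ can be covered by two cliques, then $\iota(G)\geq\lceil n/2\rceil$.
\end{theorem}

The paths in Section~\ref{sec:extension}, and the count of the resources available for them, come from the constructions of Dahlke~\cite{D} and Deng and Wu~\cite{DW}. When two paths compete for an edge, Deng and Wu may shorten one of them to length two. We instead divide the contested edges evenly. This works only if the non-branch vertices are chosen in a balanced way, and that choice is the main new step. It is made in Section~\ref{sec:selection}, where we prove Theorem~\ref{thm:order}. Theorems~\ref{thm:main} and~\ref{thm:exact} are proved in Sections~\ref{sec:main} and~\ref{sec:exact}.

\subsection*{Notation and preliminaries}
Throughout, $\alpha(G)\leq2$ and $H=\overline G$, so $H$ is triangle-free. Neighbourhoods, degrees, matchings and independent sets refer to $H$ unless stated otherwise, while the paths of an immersion lie in $G$. We put $d(x,S)=|N(x)\cap S|$ and $N(S)=\bigcup_{x\in S}N(x)$, and we abbreviate $xy\in E(H)$ to $xy\in H$, and likewise for $G$. The matching number is denoted by $\nu$.

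Every neighbourhood in $H$ is independent, so $\Delta(H)\leq\alpha(H)$, and the ends of an edge of $H$ have disjoint neighbourhoods. Independent sets of $H$ are routable, and so are subsets of routable sets. If $P$ is a maximum independent set of a graph and $J$ is an independent set disjoint from $P$, then
\begin{equation}\label{eq:hall}
|N(J)\cap P|\geq|J|,
\end{equation}
because $(P\setminus N(J))\cup J$ is independent.

Besides the theorems of Hall and K\"onig on bipartite matchings, we use the following two results.
\begin{theorem}[Gallai; see {\cite[Chapter 3]{LP}}]\label{thm:Gallai}
If $J$ is a connected graph and $\nu(J-x)=\nu(J)$ for all $x\in V(J)$, then $J-x$ has a perfect matching for all $x\in V(J)$.
\end{theorem}
\begin{theorem}[Azuma; see {\cite[Chapter 7]{AS}}]\label{thm:Azuma}
Let $\xi_1,\ldots,\xi_s$ be random variables such that $|\xi_j|\leq1$ and $\xi_j$ has conditional mean zero given $\xi_1,\ldots,\xi_{j-1}$. Then, for $t>0$,
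\[
\Pr(\xi_1+\cdots+\xi_s\geq t)\leq e^{-t^2/(2s)}.
\]
\end{theorem}

\section{An extension lemma}\label{sec:extension}
\begin{lemma}\label{lem:extension}
Let $p_1c_1,\ldots,p_rc_r$ be a matching of $H$ such that $P=\{p_1,\ldots,p_r\}$ is independent. Put $C=\{c_1,\ldots,c_r\}$ and
\[
Y=V(H)\setminus(P\cup C)=W\sqcup Z,
\]
where $W$ is routable in $G[Y]$. Then $C\cup W$ is routable in $G$ if one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)},topsep=3pt,itemsep=2pt]
\item $d(c_i,Y)+d(p_i,Z)\leq|Z|$ for every $i$;
\item $\Delta(H)\leq r$, and $d(c_i,Y)+2d(p_i,Z)\leq2|Z|$ for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
As in~\cite{DW}, consider the two sets of \emph{resources}
\[
\mathcal A_i=\{p_j:j\ne i,\ c_ip_j\in G,\ c_ic_j\in G\},\qquad
\mathcal U_i=\{z\in Z:c_iz\in G,\ p_iz\in G\}.
\]
The vertex $c_i$ has at most one neighbour in each pair $\{p_j,c_j\}$, and exactly one when $j=i$. Also $N(c_i)\cap N(p_i)=\varnothing$. Hence
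\[
|\mathcal A_i|=r-d(c_i)+d(c_i,Y),\qquad
|\mathcal U_i|=|Z|-d(c_i,Z)-d(p_i,Z).
\]
Put
\[
k_i=d(c_i,W)-|\mathcal U_i|=d(c_i,Y)+d(p_i,Z)-|Z|.
\]
Under (a) we have $k_i\leq0$, and under (b) we have $2k_i\leq d(c_i,Y)\leq|\mathcal A_i|$. So $k_i\leq\lfloor|\mathcal A_i|/2\rfloor$ in both cases.

Let $Q$ be the graph on $\{1,\ldots,r\}$ in which $ij$ is an edge if $p_j\in\mathcal A_i$ and $p_i\in\mathcal A_j$. Orient $Q$ so that the in-degree and out-degree of each vertex differ by at most one. To do this, join a new vertex to all vertices of odd degree and follow an Euler tour in each component. For every arc $j\to i$, delete $p_j$ from $\mathcal A_i$. Since $d_Q(i)\leq|\mathcal A_i|$, at least $\lfloor|\mathcal A_i|/2\rfloor$ elements of $\mathcal A_i$ remain. Let $S_i$ consist of these elements and those of $\mathcal U_i$. Then
\begin{equation}\label{eq:oneway}
|S_i|\geq d(c_i,W),\qquad\text{and}\qquad p_j\in S_i\ \Longrightarrow\ p_i\notin S_j.
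\end{equation}

Keep the given paths between the vertices of $W$. Join any other pair in $C\cup W$ by its edge in $G$, if there is one. For $c_ic_j\in H$ with $i<j$, use
\begin{equation}\label{eq:inner}
c_i-p_j-p_i-c_j.
\end{equation}
For each $i$, assign distinct vertices $x_{i,w}\in S_i$ to the vertices $w\in N(c_i)\cap W$, and use
\begin{equation}\label{eq:outer}
c_i-x_{i,w}-p_i-w.
\end{equation}
These are paths in $G$, because $H$ is triangle-free, $P$ is independent, and $x_{i,w}$ is a resource. Their internal vertices lie in $P\cup Z$.

The given paths lie in $G[Y]$, and no new path has an edge there. A path of length one shares its edge with no other path. The remaining edges are of three kinds.
\begin{enumerate}[label=(\roman*),topsep=3pt,itemsep=2pt]
\item Consider an edge $c_ip_j$ or $p_ip_j$. If $c_ic_j\in H$, it can lie only on the path~\eqref{eq:inner} for this pair. If $c_ic_j\in G$, it can lie only on paths~\eqref{eq:outer}. Then $c_ip_j$ is used at most once since the vertices $x_{i,w}$ are distinct, and $p_ip_j$ is used at most once by this and~\eqref{eq:oneway}.
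\item An edge $c_iz$ or $p_iz$ with $z\in Z$ lies only on the path with $x_{i,w}=z$.
\item An edge $p_iw$ with $w\in W$ lies only on the path from $c_i$ to $w$.
\end{enumerate}
Hence no edge is used twice, and $C\cup W$ is routable.
\end{proof}

\section{A balanced selection}\label{sec:selection}
In Sections~\ref{subsec:few}--\ref{subsec:random}, $\ell\geq0$ is an integer, $H$ has $2m$ vertices, and
\[
D=\alpha(H),\qquad s=m-\ell-D\geq1.
\]
Our aim is a routable set of size $m-\ell=D+s$.

\subsection{Independent sets with few neighbours}\label{subsec:few}
\begin{lemma}\label{lem:reduce}
Suppose that $\iota(G')\geq m'-\ell$ for every induced subgraph $G'$ of $G$ of order $2m'<2m$. If some nonempty independent set $I$ satisfies $|N(I)|\leq|I|+s+2\ell$, then $\iota(G)\geq m-\ell$.
\end{lemma}
\begin{proof}
If $H$ has an isolated vertex $u$, delete $u$ and one other vertex. The remaining graph has a routable set of size $m-1-\ell$, to which $u$ can be joined by edges of $G$. So assume that $H$ has no isolated vertex.

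Take $I$ minimal under inclusion, and put $r=|I|$. Every nonempty proper subset $I'$ of $I$ has $|N(I')|>|I'|$. This gives $|N(I)|\geq r$ when $r\geq2$, and the same holds when $r=1$. By Hall's theorem, there is a matching $p_1c_1,\ldots,p_rc_r$ with $I=\{p_1,\ldots,p_r\}$.

Let $Y$ be the set of the $2(m-r)$ uncovered vertices. Since $r\leq D<m-\ell$, the hypothesis gives a partition $Y=W\sqcup Z$ with $W$ routable in $G[Y]$ and
\[
|W|=m-r-\ell,\qquad|Z|=m-r+\ell.
\]
Put $Y_0=N(I)\cap Y$, so that $|Y_0|=|N(I)|-r\leq s+2\ell$. The neighbours of $c_i$ in $Y\setminus Y_0$ form an independent set together with $I$. Therefore
\[
d(c_i,Y\setminus Y_0)\leq D-r.
\]
All neighbours of $p_i$ in $Y$ lie in $Y_0$, and none of them is a neighbour of $c_i$. Thus
\[
d(c_i,Y)+d(p_i,Z)\leq D-r+|Y_0|\leq D-r+s+2\ell=|Z|.
\]
Lemma~\ref{lem:extension}(a) gives a routable set of size $r+|W|=m-\ell$.
\end{proof}

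\subsection{Spare sets}\label{subsec:spare}
In this subsection and the next, we assume that
\begin{equation}\label{eq:expand}
|N(I)|>|I|+s+2\ell\qquad\text{for every nonempty independent set }I.
\end{equation}
Fix a maximum independent set $P$ and put $F=V(H)\setminus P$. Then $|F|=D+2s+2\ell$. Call $S\subseteq F$ \emph{spare} if $H-S$ has a matching covering $P$. Subsets of spare sets are spare, and a spare set has at most $2s+2\ell$ vertices. By~\eqref{eq:expand} and Hall's theorem, every subset of $F$ with at most $s+2\ell$ vertices is spare.

\begin{lemma}\label{lem:step}
If $S$ is spare and $|S|<2s+2\ell$, then $H[F\setminus S]$ has an edge $xx'$ such that $S\cup\{x\}$ and $S\cup\{x'\}$ are both spare.
\end{lemma}
\begin{proof}
Let $M$ be a matching of $P$ into $F\setminus S$. Since $|F\setminus S|>D$, some $u\in F\setminus S$ is uncovered. Let $U$ consist of $u$ and all vertices of $F\setminus S$ that can be reached from $u$ by an $M$-alternating path in the bipartite graph between $P$ and $F\setminus S$. Switching $M$ along such a path shows that $S\cup\{x\}$ is spare for every $x\in U$.

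Each vertex of $N(U)\cap P$ is matched by $M$ to a vertex of $U\setminus\{u\}$. Hence $|N(U)\cap P|<|U|$. By~\eqref{eq:hall}, $U$ is not independent, and any edge of $H[U]$ will do.
\end{proof}

\begin{lemma}\label{lem:dominate}
Let $X$ and $T$ be disjoint vertex sets with $|T|\leq|X|$, and suppose that $X$ is a maximum independent set of $H[X\cup T]$. Then some $X'\subseteq X$ with $|X'|=|T|$ satisfies $\alpha(H[X'\cup T])\leq|T|$.
\end{lemma}
\begin{proof}
Let $M$ be a maximum matching of the bipartite graph between $T$ and $X$. Choose $X'\subseteq X$ of size $|T|$ containing all vertices of $X$ covered by $M$. By K\"onig's theorem, this bipartite graph has a vertex cover $K$ consisting of one end of each edge of $M$.

Let $J\subseteq T$ be independent. By~\eqref{eq:hall} in $H[X\cup T]$, the set $J\setminus K$ has at least $|J\setminus K|$ neighbours in $X$, and they all lie in $K\cap X\subseteq X'$. The set $J\cap K$ is matched by $M$ into $X'\setminus K$. Thus $|N(J)\cap X'|\geq|J|$. It follows that an independent subset of $X'\cup T$ meeting $T$ in $J$ has at most $|X'|$ vertices.
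\end{proof}

\subsection{Choosing the non-branch vertices}\label{subsec:random}
\begin{proposition}\label{prop:balanced}
Suppose that~\eqref{eq:expand} holds and $(\ell+1)^2>m\ln m$. Then there is a spare set $Y=W\sqcup Z$ such that $W$ is independent, $|W|=s$, $|Z|=s+2\ell$, and
\begin{equation}\label{eq:balanced}
d(c,Y)+2d(p,Z)\leq2|Z|\qquad(p\in P,\ c\in N(p)).
\end{equation}
\end{proposition}
\begin{proof}
A maximal matching of $H[F]$ leaves at most $D$ vertices of $F$ uncovered, so it has at least $s+\ell$ edges. Let $Z_0$ be the set of ends of $\ell$ of these edges. Choose a largest independent set $X\subseteq F\setminus Z_0$ such that $Z_0\cup X$ is spare.

For $p\in P$, condition~\eqref{eq:expand} gives $d(p)>s+2\ell$. Any $s$ vertices of $N(p)\setminus Z_0$ are independent and form a spare set together with $Z_0$. Therefore $s\leq|X|\leq2s$. Put $q=2s-|X|$, so that $0\leq q\leq s$. We now choose $z_1,\ldots,z_s$ at random. At step $j$, a pair $\{x_j,x'_j\}$ is determined by a fixed rule from the earlier choices, and $z_j$ is chosen uniformly from that pair.

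\smallskip\noindent\textbf{Steps $1,\ldots,q$.} Let $x_jx'_j$ be an edge given by Lemma~\ref{lem:step} for
\[
S=Z_0\cup X\cup\{z_1,\ldots,z_{j-1}\}.
\]
Put $Z_1=\{z_1,\ldots,z_q\}$. Whatever the choices, $Y=Z_0\cup X\cup Z_1$ is a spare set of size $2s+2\ell$.

Every subset of $Y$ is spare. So, by the choice of $X$, the set $X$ is a maximum independent set of $H[X\cup Z_1]$. Lemma~\ref{lem:dominate} gives $W_1\subseteq X$ with
\begin{equation}\label{eq:dominate}
|W_1|=q,\qquad\alpha(H[W_1\cup Z_1])\leq q.
\end{equation}

\smallskip\noindent\textbf{Steps $q+1,\ldots,s$.} The set $X_2=X\setminus W_1$ has $2(s-q)$ vertices. Split it into pairs, and use these as the pairs $\{x_j,x'_j\}$ for $q<j\leq s$. Put
\[
Z_2=\{z_{q+1},\ldots,z_s\},\qquad Z=Z_0\cup Z_1\cup Z_2,\qquad W=X\setminus Z_2.
\]
Then $Y=W\sqcup Z$, the set $W$ is independent, $|W|=s$ and $|Z|=s+2\ell$.

\smallskip
For $p\in P$, define
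\[
\xi_j(p)=2d(p,\{z_j\})-d(p,\{x_j,x'_j\}),\qquad\xi(p)=\sum_{j=1}^s\xi_j(p).
\]
We have $|\xi_j(p)|\leq1$, and $\xi_j(p)$ has mean zero given the earlier choices. Since $D\geq d(p)>s$, also $m\geq D+s>2s$. By Theorem~\ref{thm:Azuma},
\[
\Pr\bigl(\xi(p)\geq\ell+1\bigr)\leq e^{-(\ell+1)^2/(2s)}\leq e^{-(\ell+1)^2/m}<\frac1m.
\]
As $|P|<m$ and $\xi(p)$ is an integer, we may fix an outcome with $\xi(p)\leq\ell$ for all $p\in P$.

Let $p\in P$ and $c\in N(p)$. For $j\leq q$, the pair $x_jx'_j$ is an edge of $H$, so it contains at most one neighbour of $p$. The later pairs partition $X_2$. Hence
\[
2d(p,Z_1\cup Z_2)\leq\ell+q+d(p,X_2).
\]
Each of $c$ and $p$ has at most one neighbour on each of the $\ell$ edges defining $Z_0$. Together with~\eqref{eq:dominate} and $N(c)\cap N(p)=\varnothing$, this gives
\[
\begin{aligned}
d(c,Z_0)+2d(p,Z_0)&\leq3\ell,\\
d(c,W_1\cup Z_1)&\leq q,\\
d(c,X_2)+d(p,X_2)&\leq2(s-q).
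\end{aligned}
\]
Since $Y=Z_0\sqcup(W_1\cup Z_1)\sqcup X_2$, the sum of the last four inequalities is
\[
d(c,Y)+2d(p,Z)\leq4\ell+2s=2|Z|.\qedhere
\]
\end{proof}

\subsection{The order bound}
\begin{proof}[Proof of Theorem~\ref{thm:order}]
Fix an integer $\ell\geq0$. We show by induction on $m$ that $\iota(G)\geq m-\ell$ whenever $|V(G)|=2m$ and $m\ln m<(\ell+1)^2$. The theorem follows by passing to an induced subgraph of order $2m$ and taking $\ell=\lfloor\sqrt{m\ln m}\rfloor$.

The claim is trivial if $m\leq\ell$, or more generally if $D=\alpha(H)\geq m-\ell$. So let $s=m-\ell-D\geq1$. By Lemma~\ref{lem:reduce} and induction, we may assume~\eqref{eq:expand}. Fix a maximum independent set $P$, and let $Y=W\sqcup Z$ be given by Proposition~\ref{prop:balanced}.

The set $C=V(H)\setminus(P\cup Y)$ has exactly $D$ vertices. As $Y$ is spare, there is a perfect matching between $P$ and $C$. The set $W$ is a clique of $G$, and $\Delta(H)\leq D$. By~\eqref{eq:balanced} and Lemma~\ref{lem:extension}(b), the set $C\cup W$ is routable. Its size is $D+s=m-\ell$.
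\end{proof}

\section{Proof of the main theorem}\label{sec:main}
The reduction to vertex-critical graphs is the usual one; compare~\cite{V,EM,DW}. If we applied Theorem~\ref{thm:order} to every component of the complement, the errors would add up. We therefore apply it only to a largest component and route the others through that one. Paths between the factors of a join are used in a similar way in~\cite{EM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $G$ by an induced subgraph, we may assume that $\chi(G-x)<\chi(G)$ for every vertex $x$. Colour classes have at most two vertices, so $\chi(G)=|V(H)|-\nu(H)$. It follows that $\nu(H-x)=\nu(H)$ for every $x$. By Theorem~\ref{thm:Gallai}, the components $H_1,\ldots,H_t$ of $H$ have odd orders $2k_1-1,\ldots,2k_t-1$, deleting any vertex from $H_j$ leaves a graph with a perfect matching, and
\[
\chi=k_1+\cdots+k_t.
\]
Let $k_1$ be the largest of these numbers. If $k_1=1$, then $G$ is complete, so assume $k_1\geq2$.

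By Theorem~\ref{thm:order} with $m=k_1-1$, the graph $\overline{H_1}$ has a routable set $B_1$ with
\[
k_1-1-\sqrt{\chi\ln\chi}\leq|B_1|\leq k_1.
\]
Choose distinct vertices $z_0,\ldots,z_{k_1-2}\in V(H_1)\setminus B_1$.

For $j\geq2$, choose $c_0^j\in V(H_j)$ and a perfect matching $\{p_i^jc_i^j:1\leq i<k_j\}$ of $H_j-c_0^j$. Put $B_j=\{c_i^j:0\leq i<k_j\}$. Whenever $h<i$ and $c_h^jc_i^j\in H$, use the path
\[
c_i^j-z_h-p_i^j-c_h^j.
\]
The vertex $z_h$ exists because $h\leq k_j-2\leq k_1-2$. The first two edges belong to $G$ because they join different components of $H$. The last belongs to $G$ because both its ends are neighbours of $c_i^j$ in $H$. Each of the three edges determines $(h,i,j)$, and none lies in $\overline{H_1}$.

Keep the paths of $\overline{H_1}$ between the vertices of $B_1$. Every remaining pair in $B=B_1\cup\cdots\cup B_t$ is an edge of $G$, which we use as its path. All internal vertices lie outside $B$. So $B$ is routable, and $|B|\geq\chi-\sqrt{\chi\ln\chi}-1$.
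\end{proof}

\section{An exact case}\label{sec:exact}
The error term arises from the random choices in Proposition~\ref{prop:balanced}. When $H-P$ is bipartite, the contested edges can be confined to a small part of $P$ and dealt with one at a time.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We use induction on $n$, the case $n=0$ being trivial. Let $V(H)=P\sqcup X_1\sqcup X_2$, where all three sets are independent and $|P|=\alpha(H)$.

Suppose that $|N(I)|\leq|I|$ for some nonempty $I\subseteq P$. Every independent set of $H-(I\cup N(I))$ remains independent when $I$ is added, so $P\setminus I$ is a maximum independent set of this graph. Induction gives a routable set of size at least $n/2-|I|$ in its complement. We add $I$ to this set, using edges of $G$ as the new paths.

We may therefore assume, by Hall's theorem, that some matching covers $P$. For $j=1,2$, take its edges between $X_j$ and $P$, and enlarge them along augmenting paths to a maximum matching between $X_j$ and $P$. By~\eqref{eq:hall}, the result covers $X_j$. We obtain a surjection $\phi:X_1\cup X_2\to P$ that is injective on each $X_j$ and satisfies $u\phi(u)\in H$ for all $u$. The set $O=\phi(X_1)\cap\phi(X_2)$ has size $n-2|P|$.

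For $p\in O$, let $x_p\in X_1$ and $y_p\in X_2$ be its two preimages. Say that $p,q\in O$ \emph{collide} if $x_py_q,x_qy_p\in H$. If $O=\varnothing$, put $O'=A=\varnothing$. Otherwise fix $p^*\in O$, and choose $O'\subseteq O\setminus\{p^*\}$ of size $\lfloor|O|/2\rfloor$ containing as many vertices that collide with $p^*$ as possible. Put $A=O\setminus(O'\cup\{p^*\})$. In either case let
\[
Z=\{y_q:q\in O'\},\qquad B=(X_1\cup X_2)\setminus Z.
\]
Then $|B|=\lceil n/2\rceil$ and $|A|\leq|Z|$. Fix an injection $q\mapsto z_q$ from $A$ to $Z$.

Join two vertices of $B$ by their edge in $G$, if there is one. For $xy\in H$ with $x\in X_1$ and $y\in X_2\setminus Z$, use
\[
y-\phi(x)-\phi(y)-x.
\]
This is a path in $G$ since $H$ is triangle-free and $P$ is independent. Its first edge determines $x$ and $y$, and so does its last edge. A middle edge $pq$ is used at most twice, and it is used twice only if $p,q\in O\setminus O'$ collide. For each such pair we replace one of the two paths.

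\smallskip\noindent\textbf{Case 1.} The pair can be labelled so that $q\in A$ and $pz_q\in G$.

Replace $y_p-q-p-x_q$ by $y_p-z_q-p-x_q$. Here $y_pz_q\in G$ because both vertices lie in $X_2$.

This case covers every pair $\{p^*,q\}$. Indeed, if $q\in A$ collides with $p^*$, then so does every vertex of $O'$. Hence $x_{p^*}z_q\in H$, and so $p^*z_q\in G$.

\smallskip\noindent\textbf{Case 2.} We have $p,q\in A$ and $pz_q,qz_p\in H$.

Replace $y_p-q-p-x_q$ by $y_p-z_q-z_p-x_q$. The first two edges lie in the clique $X_2$ of $G$. The last belongs to $G$ because $z_p$ and $x_q$ are both neighbours of $q$ in $H$.

\smallskip
Every edge introduced in these replacements has an end in $Z$ and determines the pair $\{p,q\}$. The resulting paths are therefore edge-disjoint. Their internal vertices lie in $P\cup Z$, so $B$ is routable.
\end{proof}

\end{document}
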